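\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}

\title{Minimax rates for estimating the Wasserstein barycenter of random measures
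on the real line from samples of arbitrary sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with the estimation of the Wasserstein barycenter of a random measure
$\bnu$ on $\R$, when $n$ independent copies of $\bnu$ are observed through samples of sizes
$p_1,\dots,p_n$. Bigot, Gouet, Klein and L\'opez showed that, for samples of size $p$ and under
a condition on the $J_2$-functional, the empirical barycenter has squared risk $O(1/n+1/p)$.
They left the minimax rate open in the sparse case $p<n$. We determine the minimax risk up to
universal constants, for all $n$ and all $p_1,\dots,p_n$, under each of their two conditions on
$J_2$. For samples of equal size it is of order $1/n+1/(p\log(e+n/p))+1/p^2$ when the condition
bears on the barycenter, and $1/n+1/(p\log(en))+1/p^2$ when it bears on $\bnu$. For measures on
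$[0,1]$ with no regularity, the order is $1/n+1/\sqrt{p\log(en)}+1/p$. The rates are attained by
explicit estimators built from sample L-moments, and the empirical barycenter is suboptimal
whenever $1\ll p\ll n$.
\end{abstract}

\section{Introduction}

Let $\bnu_1,\dots,\bnu_n$ be independent copies of a random probability measure $\bnu$ on $\R$.
These measures are hidden. For each experimental unit $i$, one observes
$X_{i,1},\dots,X_{i,p_i}$, which are iid with law $\bnu_i$ given $\bnu_i$. The quantity to be
estimated is the population barycenter
\[
\nu_0=\operatorname*{arg\,min}_{\mu}\ \E\left[d_W^2(\bnu,\mu)\right],
\]
where $d_W$ is the quadratic Wasserstein distance. The risk of an estimator $\hat\bnu$ is
$\E[d_W^2(\hat\bnu,\nu_0)]$.

Bigot, Gouet, Klein and L\'opez \cite{BGKL} studied the empirical barycenter $\hat\bnu_{n,p}$,
which averages the empirical quantile functions of the units. When $p_i=p$ for all $i$, they
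computed its risk exactly and deduced that
\begin{equation}\label{eq:old}
\E\left[d_W^2(\hat\bnu_{n,p},\nu_0)\right]\le\frac{\var(\bnu)}n+\frac{2J_2(\nu_0)}{p+1},
\qquad J_2(\nu_0)=\int\frac{F_0(1-F_0)}{f_0}\,dx ,
\end{equation}
where $F_0$ and $f_0$ are the cdf and the density of $\nu_0$. For unequal sizes, and when
$\E[J_2(\bnu)]<\infty$, they bounded the expected distance by a multiple of
$n^{-1/2}+n^{-1}\sum_ip_i^{-1/2}$. Their minimax lower bound corresponds to a squared risk of
order $1/n$, and so it is informative only in the dense case. A lower bound depending on $p$ is
the first open problem in Section 5 of their paper.

\subsection{Main contributions}

We solve this problem with matching upper and lower bounds. The sample sizes enter through
\begin{equation}\label{eq:Nk}
S=\sum_{i=1}^np_i,\qquad N_k=\sum_{i=1}^n\lambda_k(p_i),\qquad
\lambda_k(p)=\prod_{l=1}^k\Big(\frac{p-l}{p+l}\Big)_+\quad(k\ge0).
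\end{equation}
Over random measures with $\var(\bnu)\le\sigma^2$, the minimax risk is of order
\begin{align*}
&\frac LS+\sup_{k\ge0}\ \min\Big\{\frac{\sigma^2}{1+N_k},\frac L{k^2}\Big\}
&&\text{under the condition }J_2(\nu_0)\le L,\\
&\frac LS+\sup_{k\ge0}\ \frac{\min\{\sigma^2,L/k^2\}}{1+N_k}
&&\text{under the condition }\E[J_2(\bnu)]\le L.
\end{align*}
The constants are universal, and there is no restriction on $n$, $p_1,\dots,p_n$, $\sigma$ or
$L$. The first formula extends to a whole scale of regularity conditions. The second one, for
fixed $\sigma$ and $L$, remains the minimax order when all the measures have densities between
$1/2$ and $2$ on $[0,1]$. For samples of equal size we also find the minimax rate over all random
measures on $[0,1]$.

In particular, the term $1/p$ in \eqref{eq:old} is sharp for the empirical barycenter but not for
the estimation problem. Under the second condition, the parametric rate $1/n$ is attainable if
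and only if $p\gtrsim n/\log n$.

\subsection{Related work in the literature}

Plug-in estimators in this two-stage model are also studied in \cite{PZ16} for point processes
and in \cite{ZM24} for regression. The closest work on the sparse case is that of Peng, Stijven,
Wang and Gilbert \cite{PSWG}. They show that the barycenter is not identifiable when the $p_i$
are bounded, and they relate its estimation to binomial mixtures. Their bias-corrected estimator
is pointwise consistent and asymptotically normal under structural assumptions on the mixing
distributions. To our knowledge, no minimax rate depending on $p$ was known for the barycenter.

For a single binomial mixture with $p$ trials, the rates $1/p$ and $(p\log n)^{-1/2}$ for the
mixing distribution in $W_1$ distance are due to Tian, Kong and Valiant \cite{TKV} and to
Vinayak, Kong, Valiant and Kakade \cite{VKVK}. Lee and Kennedy \cite{LK} obtained the minimax
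rate for the value of a smooth mixing density at a point. They use a series estimator based on
Legendre and Hahn polynomials, and they describe unequal numbers of trials by an effective sample
size for each degree. Our estimators and the numbers $N_k$ rely on the same spectral
decomposition, which goes back to Derriennic \cite{Der}, and the three regimes that we find for
equal sizes have counterparts in these papers. Their results do not cover the barycenter, since
here the measures are arbitrary and the loss is the $L^2$ distance between quantile functions.

The expansion of a quantile function in Legendre polynomials, and the unbiased estimation of its
coefficients by sample L-moments, are due to Sillitto \cite{Sil} and Hosking \cite{Hos}. The role
of $J_2$ for empirical measures is developed by Bobkov and Ledoux \cite{BL}. Obtaining priors with
matching moments by duality is a classical device \cite{LNS}. The main new ingredients are a
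square-function inequality for sample L-moments (Lemma \ref{lem:square}) and a pair of priors
located in the extreme quantiles, which are hard to distinguish for all sample sizes at once
(Lemma \ref{lem:edge}).

\subsection{Organization of the paper}

Section \ref{sec:model} presents the model and the estimators. The rates are stated in Section
\ref{sec:rates}, first for samples of equal size and then in general. Section \ref{sec:concl}
lists what remains open, and the proofs are in the Appendix. The letters $c,C$ and the symbols
$\lesssim,\asymp$ refer to positive constants that depend at most on the regularity index $s$,
unless stated otherwise.

\section{Wasserstein barycenters and L-moments in a deformable model}\label{sec:model}

\subsection{The model and the classes of random measures}

Write $\|\cdot\|$ for the norm of $L^2(0,1)$. The distance $d_W$ between two measures is the
$L^2$ distance between their quantile functions. Let $\bQ$ be the quantile function of $\bnu$,
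and assume that $\E\|\bQ\|^2<\infty$. Then $\nu_0$ has quantile function $Q_0=\E[\bQ]$, and
$\var(\bnu)=\E\|\bQ-Q_0\|^2$ \cite[Proposition 2.1]{BGKL}. We may write
$X_{i,j}=\bQ_i(U_{i,j})$, with $U_{i,j}$ iid uniform on $(0,1)$ and independent of the $\bQ_i$.
As in \cite{BGKL}, we require $\bnu$ (almost surely) and $\nu_0$ to be absolutely continuous. The
upper bounds never use this requirement, and all the examples in the lower bounds satisfy it.

Let $\varphi_k(\alpha)=\sqrt{2k+1}\,P_k(2\alpha-1)$, $k\ge0$, be the orthonormal Legendre
polynomials on $[0,1]$. Let $\cP_K$ be the space of polynomials of degree at most $K$, and
$\Pi_K$ the orthogonal projection onto it. For $f\in L^2(0,1)$ and $s>0$, set
\[
c_k(f)=\int_0^1f\varphi_k,\qquad |f|_s^2=\sum_{k\ge1}\big(k(k+1)\big)^sc_k(f)^2 ,
\]
so that $\|f-\Pi_Kf\|^2\le|f|_s^2(K+1)^{-2s}$. One has
$-(\alpha(1-\alpha)\varphi_k')'=k(k+1)\varphi_k$, and the $\varphi_k'$ form an orthogonal basis
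of $L^2(\alpha(1-\alpha)d\alpha)$. Hence $|f|_1^2=\int_0^1\alpha(1-\alpha)f'(\alpha)^2d\alpha$ if
$f$ is locally absolutely continuous, and $|f|_1=\infty$ otherwise. By a change of variable,
\[
J_2(\nu_0)=|Q_0|_1^2,\qquad J_2(\bnu)=|\bQ|_1^2 ,
\]
with the usual convention that $J_2=\infty$ unless the measure is carried by an interval on which
its density is a.e.\ positive.

\begin{defin}
For $s,\sigma,L>0$, we consider the following classes of random measures:
\begin{itemize}
\item $\cA_s(\sigma,L)$: those with $\var(\bnu)\le\sigma^2$ and $|Q_0|_s^2\le L$;
\item $\cB(\sigma,L)$: those with $\var(\bnu)\le\sigma^2$ and $\E[J_2(\bnu)]\le L$;
\item $\cC$: those supported in $[0,1]$;
\item $\cC_*$: those in $\cC$ whose density takes its values in $[1/2,2]$ on $[0,1]$.
\end{itemize}
The minimax risk of a class $\mathcal D$ is
$\cR(\mathcal D)=\inf_{\hat\bnu}\sup_{\bnu\in\mathcal D}\E[d_W^2(\hat\bnu,\nu_0)]$, where the
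infimum runs over all estimators.
\end{defin}

The classes $\cA_1$ and $\cB$ express the hypotheses of Corollaries 3.1 and 3.3 of \cite{BGKL}.
One has $\cC_*\subset\cB(1,1)$, and $\cB(\sigma,L)\subset\cA_1(\sigma,L)$ by Jensen's inequality.
The indices $s<1$ allow barycenters with $J_2(\nu_0)=\infty$, such as the exponential law.

\subsection{Order statistics in the Legendre basis}

Fix $p\ge1$, and let $U_1^*\le\dots\le U_p^*$ be the order statistics of $p$ iid uniform
variables. Equip $\R^p$ with the inner product $p^{-1}\sum_jy_jy'_j$. Let
$h_0^p,\dots,h_{p-1}^p$ be the orthonormal polynomials on $\{1,\dots,p\}$ with positive leading
coefficients. For $f\in L^2(0,1)$ and $k<p$, define
\[
Z_k^p(f)=\frac1p\sum_{j=1}^ph_k^p(j)f(U_j^*),\qquad V_{k,p}(f)=\var\big(Z_k^p(f)\big),
\]
and put $V_{k,p}=0$ for $k\ge p$. The next lemma is classical \cite{Der,Hos}; a short proof is
included in the Appendix.

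\begin{lem}\label{lem:svd}
For $k<p$ and $\alpha\in[0,1]$,
\begin{equation}\label{eq:svd}
\E\big[Z_k^p(f)\big]=\sqrt{\lambda_k(p)}\,c_k(f),\qquad
\E\big[h_k^p(1+\mathrm{Bin}(p-1,\alpha))\big]=\sqrt{\lambda_k(p)}\,\varphi_k(\alpha).
\end{equation}
Moreover,
\begin{equation}\label{eq:vp}
v_p(f):=\frac1p\sum_{j=1}^p\var\big(f(U_j^*)\big)=\sum_kV_{k,p}(f)
=\sum_k\big(1-\lambda_k(p)\big)c_k(f)^2 .
\end{equation}
\end{lem}

\subsection{The L-moment barycenter and the pooled estimator}

Let $X_{i,1}^*\le\dots\le X_{i,p_i}^*$ be the ordered observations of unit $i$, and let
$Z_{i,k}=p_i^{-1}\sum_jh_k^{p_i}(j)X_{i,j}^*$ for $k<p_i$. Since $\bQ_i$ is nondecreasing,
$X_{i,j}^*=\bQ_i(U_{i,j}^*)$. By Lemma \ref{lem:svd}, $Z_{i,k}/\sqrt{\lambda_k(p_i)}$ is
therefore an unbiased estimator of $c_k(Q_0)$.

Given a degree $K$ and weights $w_{i,k}\ge0$ with $\sum_iw_{i,k}=1$ and $w_{i,k}=0$ for
$k\ge p_i$, set
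\begin{equation}\label{eq:est}
\hat c_k=\sum_{i:\,p_i>k}w_{i,k}\frac{Z_{i,k}}{\sqrt{\lambda_k(p_i)}},\qquad
\hat\bQ=\sum_{k=0}^K\hat c_k\varphi_k .
\end{equation}
The \emph{L-moment barycenter} $\hat\bnu_K$ is the measure whose quantile function is the $L^2$
projection of $\hat\bQ$ onto the closed convex cone of nondecreasing functions. This projection
does not increase the distance to $Q_0$, so
\begin{equation}\label{eq:bv}
\E\big[d_W^2(\hat\bnu_K,\nu_0)\big]\le\sum_{k=0}^K\var(\hat c_k)+\|Q_0-\Pi_KQ_0\|^2 .
\end{equation}
When the units differ very little from one another, we use instead the \emph{pooled estimator}
$\bar\bnu=S^{-1}\sum_{i,j}\delta_{X_{i,j}}$.

\section{Minimax rates for the population Wasserstein barycenter}\label{sec:rates}

\subsection{The case of samples of equal size}

In this subsection $p_1=\dots=p_n=p$. For $x\ge1$, put
$\kappa(x)=\min\{p,\sqrt{p\log(ex)}\}$.

\begin{theo}\label{theo:risk}
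Take $w_{i,k}=1/n$ and $K<p$. For every random measure $\bnu$ with $\E\|\bQ\|^2<\infty$,
\[
\E\big[d_W^2(\hat\bnu_K,\nu_0)\big]\le\frac{\var(\bnu)}n
+\frac{\E[v_p(\bQ)]}{n\lambda_K(p)}+\|Q_0-\Pi_KQ_0\|^2 .
\]
In particular, for $K=\lfloor\kappa(n)/4\rfloor$, the risk is at most
\[
\frac{\var(\bnu)}n+\Big(\frac{\sqrt e}{p\sqrt n}+\frac{16}{\kappa(n)^2}\Big)\E[J_2(\bnu)],
\]
and it is at most $C(1/n+1/\kappa(n))$ if $\bnu\in\cC$.
\end{theo}

This choice of $K$ depends only on $n$ and $p$. By the next theorem, it is rate optimal on $\cB$,
$\cC_*$ and $\cC$ simultaneously.

\begin{theo}\label{theo:equal}
Fix $s,\sigma,L>0$. For all $n,p\ge1$, with constants depending only on $s,\sigma,L$,
\begin{align}
\cR(\cA_s(\sigma,L))&\asymp\frac1n+\frac1{\big(p\log(e+n/p^s)\big)^s}+\frac1{p^{2s}},
\label{eq:eqA}\\
\cR(\cB(\sigma,L))\asymp\cR(\cC_*)&\asymp\frac1n+\frac1{p\log(en)}+\frac1{p^2},\label{eq:eqB}\\
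\cR(\cC)&\asymp\frac1n+\frac1{\sqrt{p\log(en)}}+\frac1p.\label{eq:eqC}
\end{align}
\end{theo}

Thus the rate $1/n$ is attainable exactly when $p\gtrsim n$ on $\cA_1$, when
$p\gtrsim n/\log n$ on $\cB$, and when $p\gtrsim n^2/\log n$ on $\cC$. The empirical barycenter
does not attain the rates \eqref{eq:eqA} (with $s=1$) and \eqref{eq:eqB} when $1\ll p\ll n$, as
the following result shows.

\begin{prop}\label{prop:plugin}
For all $n,p\ge1$, one has $\sup_{\bnu\in\cC_*}\E[d_W^2(\hat\bnu_{n,p},\nu_0)]\ge c/p$.
\end{prop}

\subsection{The general case}

The sizes $p_i$ are now arbitrary, and we use the notation \eqref{eq:Nk} with $L/0=+\infty$. The
following theorem is the main result of the paper.

\begin{theo}\label{theo:main}
Let $n,p_1,\dots,p_n\ge1$ and $\sigma,L>0$.
\begin{enumerate}
\item[(i)] If $0<s\le1$, or if $s>1$ and $L\le\sigma^2$, then
\[
\cR(\cA_s(\sigma,L))\asymp\frac L{S^s}+\rho_s,\qquad
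\rho_s=\sup_{k\ge0}\ \min\Big\{\frac{\sigma^2}{1+N_k},\frac L{k^{2s}}\Big\},
\]
with constants depending only on $s$.
\item[(ii)] With universal constants,
\[
\cR(\cB(\sigma,L))\asymp\frac LS+\rho',\qquad
\rho'=\sup_{k\ge0}\ \frac{\min\{\sigma^2,L/k^2\}}{1+N_k}.
\]
\end{enumerate}
Each upper bound is attained by the pooled estimator or by an L-moment barycenter, computed in
case (ii) from at least half of each sample.
\end{theo}

The number $N_k$ is the effective number of units for the $k$-th coefficient. A unit counts
almost fully if $p_i\gg k^2$, and its contribution is exponentially small if $p_i\ll k^2$. Small
samples therefore do no harm, whereas the bound $n^{-1}\sum_ip_i^{-1/2}$ stays away from zero as
soon as a fixed fraction of the samples have bounded size. As $\sigma\to0$, both formulas with
$s=1$ reduce to $L/S$, the rate for one iid sample of size $S$.

The lower bounds in Theorem \ref{theo:main} come from variations in the extreme quantiles. For
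the class $\cB$, the same rate is already forced by measures with bounded densities.

\begin{theo}\label{theo:bounded}
For all $n,p_1,\dots,p_n\ge1$, one has
$\displaystyle\cR(\cC_*)\asymp\sup_{k\ge1}\frac1{k^2(1+N_k)}\asymp\cR(\cB(1,1))$.
\end{theo}

\begin{rem}
All the lower bounds come from tests between two hypotheses. Together with Jensen's inequality,
this shows that the minimax rates for $\E[d_W(\hat\bnu,\nu_0)]$ are the square roots of those
above.
\end{rem}

\section{Conclusion and perspectives}\label{sec:concl}

Under either $J_2$ condition of \cite{BGKL}, the order of the minimax risk is now known for every
configuration of sample sizes. In the sparse case it is smaller than the risk of the empirical
barycenter, and it is reached by removing the bias of the first L-moments.

Several questions are not settled here. We do not identify exact asymptotic constants. The rate
on $\cC$ is proved only for samples of equal size, and for $s>1$ the joint dependence on
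$(\sigma,L)$ is obtained only for $L\le\sigma^2$. On $\cA_s$, the degree $K$ is chosen with
knowledge of $s$. Finally, the upper bounds use the linearity of the barycenter in the quantile
function, and they do not extend to $\R^d$ with $d>1$.

\appendix
\section{Appendix}

\subsection{Auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem:svd}]
Let $Tf=(\E f(U_j^*))_{1\le j\le p}$. Since $U_j^*$ has law $\mathrm{Beta}(j,p-j+1)$, the adjoint
of $T$ is $T^*y(\alpha)=\E[y_{1+\mathrm{Bin}(p-1,\alpha)}]$. For $k<p$,
\[
T:\ \alpha^k\mapsto\frac{j(j+1)\cdots(j+k-1)}{(p+1)\cdots(p+k)},\qquad
T^*:\ (j-1)\cdots(j-k)\mapsto(p-1)\cdots(p-k)\,\alpha^k .
\]
Both maps preserve degrees. So $T\varphi_k$ has degree $k$ and is orthogonal to all lower
degrees, and likewise for $T^*h_k^p$. Hence $T\varphi_k=a_kh_k^p$ and $T^*h_k^p=a_k\varphi_k$,
with $a_k=\langle T\varphi_k,h_k^p\rangle>0$. Comparing leading coefficients gives
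$a_k^2=\lambda_k(p)$, which proves \eqref{eq:svd}. Parseval's identity in $\R^p$ gives the first
equality in \eqref{eq:vp}. It also gives $\E\sum_kZ_k^p(f)^2=\|f\|^2$, and the second equality
follows.
\end{proof}

Conditioning on $\bQ_i$ in the same computation yields
\begin{equation}\label{eq:varZ}
\var(Z_{i,k})=\lambda_k(p_i)\var\big(c_k(\bQ)\big)+\E\big[V_{k,p_i}(\bQ)\big],\qquad
\sum_{k<p_i}\var(Z_{i,k})=\var(\bnu)+v_{p_i}(Q_0).
\end{equation}

The factors of $\lambda_k(p)$ lie in $[0,1]$, decrease with $l$, and increase with $p$. Therefore
\begin{equation}\label{eq:lam1}
\lambda_{k+l}(p)\le\lambda_k(p)\lambda_l(p),\qquad
\lambda_{2k}(p)\le\lambda_k(q)\quad\text{if }q\ge p/2 ,
\end{equation}
where the second inequality is obtained by keeping only the factors of even index. Next,
$1-2x\le\frac{1-x}{1+x}\le e^{-2x}$ for $x\ge0$, and $\frac{1-x}{1+x}\ge3^{-2x}$ for
$0\le x\le1/2$. Hence
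\begin{equation}\label{eq:lam2}
1-\frac{k(k+1)}p\le\lambda_k(p)\le e^{-k(k+1)/p},\qquad
\lambda_k(p)\ge3^{-k(k+1)/p}\quad\text{if }k\le p/2 .
\end{equation}
Since $\lambda_k(p)=0$ for $k\ge p$, it follows that, for $x\ge1$,
\begin{equation}\label{eq:lam3}
\lambda_k(p)\ge(ex)^{-1/2}\ \text{ if }k\le\kappa(x)/4,\qquad
\lambda_k(p)\le(ex)^{-1}\ \text{ if }k\ge\kappa(x).
\end{equation}
Also, \eqref{eq:vp} and the inequality $\min(1,x)\le x^s$ give
\begin{equation}\label{eq:vps}
v_p(f)\le|f|_s^2\,p^{-s}\qquad(0<s\le1).
\end{equation}

\begin{lem}\label{lem:step}
For $u\in[0,1]$ and $m\ge0$,
\[
e_m(u):=\|\one_{[0,u]}-\Pi_m\one_{[0,u]}\|^2\le\frac{4\sqrt{u(1-u)}}{m+1}.
\]
If $f$ is nondecreasing with values in $[0,1]$, then $\|f-\Pi_mf\|^2\le2/(m+1)$ and
$v_p(f)\le Cp^{-1/2}$.
\end{lem}

\begin{proof}
By symmetry we may assume $0<u\le1/2$. Put $\delta=\sqrt u/(m+1)$. If $\delta\ge u$, then
$e_m(u)\le u\le\delta$. Otherwise, let $g$ be equal to $1$ on $[0,u-\delta]$, to $0$ on $[u,1]$,
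and affine in between. Then $\|\one_{[0,u]}-g\|^2=\delta/3$ and
$\|g-\Pi_mg\|^2\le(u/\delta)(m+1)^{-2}=\delta$. So $e_m(u)\le(1+3^{-1/2})^2\delta$, which proves
the first claim.

Up to a constant, $f$ is an integral of the functions $\one_{(u,1]}$ against a positive measure
of mass at most $1$. Minkowski's inequality gives the bound on $\|f-\Pi_mf\|^2$. Finally, the
indices $2^b\le k<2^{b+1}$ contribute at most $C\min(1,4^b/p)2^{-b}$ to $v_p(f)$, and we sum over
$b\ge0$.
\end{proof}

The next inequality is what avoids a logarithmic loss in Theorem \ref{theo:main}(ii) when the
sample sizes are spread over many scales.

\begin{lem}\label{lem:square}
Let $D_q(f)=\sum_kk^2\lambda_k(q)V_{k,q}(f)$. Then $\sum_{a\ge0}D_{2^a}(f)\le C|f|_1^2$.
\end{lem}

\begin{proof}
By \eqref{eq:lam2}, $k^2\lambda_k(q)\le q$. Hence
\begin{equation}\label{eq:Dhigh}
D_q(f)\le q\,v_q(f)\le q\|f\|^2 .
\end{equation}
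The main step is to prove that
\begin{equation}\label{eq:Dlow}
D_q(f)\le C(r^2/q)^{1/3}|f|_1^2\qquad\text{if }f\in\cP_r\text{ and }q\ge r^2\ge1 .
\end{equation}
Normalize $|f|_1=1$. As a function of $U_1=x$, the statistic $Z_k^q(f)$ is Lipschitz, with
derivative $q^{-1}h_k^q(R)f'(x)$, where $R$ is the rank of $U_1$. Given $U_1=x$, this rank has
the law of $1+\mathrm{Bin}(q-1,x)$. By \eqref{eq:svd},
\[
\frac d{dx}\E\big[Z_k^q(f)\mid U_1=x\big]=q^{-1}\sqrt{\lambda_k(q)}\,f'(x)\varphi_k(x).
\]
The variance of a function of independent variables is at least that of its H\'ajek projection.
So, for all $k$,
\begin{equation}\label{eq:hajek}
qV_{k,q}(f)\ge\lambda_k(q)A_k,\qquad A_k:=\var\Big(\int_0^{U_1}f'\varphi_k\Big).
\end{equation}

Let $\Phi_l(u)=\int_0^u\varphi_l=c_l(\one_{[0,u]})$. Parseval's identity and an integration by
parts give $A_k=\sum_{l\ge1}c_k(f'\Phi_l)^2$. Since $\sum_{l\ge1}\Phi_l(u)^2=u(1-u)$, we get
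$\sum_kA_k=|f|_1^2=1$. The polynomial $f'\Phi_l$ has degree at most $r+l$. Thus, for an integer
$m\ge2r$, Lemma \ref{lem:step} and the Cauchy--Schwarz inequality give
\[
\sum_{k>m}A_k\le\sum_{l>m-r}\|f'\Phi_l\|^2=\int_0^1f'^2e_{m-r}\le\frac8m\|f'\|\,|f|_1
\le\frac{Cr}m .
\]
In the last step we used $\|\varphi_k'\|^2=2k(k+1)(2k+1)$, which implies
$\|f'\|^2\le|f|_1^2\sum_{k=1}^r2(2k+1)\le6r^2$.

By \eqref{eq:hajek} and \eqref{eq:lam2}, it follows that
$q\sum_{k\le m}V_{k,q}(f)\ge1-2m^2/q-Cr/m$. On the other hand, $q\sum_kV_{k,q}(f)\le1$ by
\eqref{eq:vps}. Therefore
\[
D_q(f)\le m^2\sum_{k\le m}V_{k,q}(f)+q\sum_{k>m}V_{k,q}(f)\le\frac{3m^2}q+\frac{Cr}m .
\]
The choice $m=2\lceil(rq)^{1/3}\rceil\ge2r$ proves \eqref{eq:Dlow}.

For a general $f$, let $f_b=\sum_{2^b\le k<2^{b+1}}c_k(f)\varphi_k$. We use \eqref{eq:Dlow} if
$a\ge2b+2$, and \eqref{eq:Dhigh} otherwise. In both cases
$D_{2^a}(f_b)\le C2^{-|a-2b|/3}|f_b|_1^2$. As $\sqrt{D_q}$ is a continuous seminorm on $L^2(0,1)$
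that vanishes on constants,
\[
\sqrt{D_{2^a}(f)}\le C\sum_{b\ge0}2^{-|a-2b|/6}|f_b|_1 .
\]
The kernel $2^{-|a-2b|/6}$ has bounded row and column sums, and $\sum_b|f_b|_1^2=|f|_1^2$.
Schur's test concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{theo:risk}}

By \eqref{eq:varZ}, for $k\le K$,
\[
n\var(\hat c_k)\le\var(c_k(\bQ))+\E[V_{k,p}(\bQ)]/\lambda_K(p).
\]
Summing over $k$ in \eqref{eq:bv} gives the first bound. For $K=\lfloor\kappa(n)/4\rfloor$ we have
$K+1>\kappa(n)/4$, and $\lambda_K(p)\ge(en)^{-1/2}$ by \eqref{eq:lam3}. The second bound then
follows from \eqref{eq:vps} and $|Q_0|_1^2\le\E|\bQ|_1^2$. The third one follows from Lemma
\ref{lem:step}, because $(np)^{-1/2}\le1/\kappa(n)$. \qed

\subsection{Proof of the upper bounds in Theorem \ref{theo:main}}

\noindent\textbf{The pooled estimator.} The variables $Y_{i,j}=Q_0(U_{i,j})$ form an iid sample
of size $S$ from $\nu_0$. Let $\boldsymbol\mu_S$ be their empirical measure. Matching $X_{i,j}$
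with $Y_{i,j}$ gives $\E[d_W^2(\bar\bnu,\boldsymbol\mu_S)]\le\var(\bnu)$. By
\cite[Theorem 4.3]{BL}, $\E[d_W^2(\boldsymbol\mu_S,\nu_0)]$ is at most twice the average variance
of the order statistics of this sample, that is, $2v_S(Q_0)$. Hence
\begin{equation}\label{eq:pool}
\E\big[d_W^2(\bar\bnu,\nu_0)\big]\le2\var(\bnu)+4v_S(Q_0).
\end{equation}

\noindent\textbf{Weights common to all degrees.} Let $K$ be such that $N_{2K}>0$, and take
$w_{i,k}=w_i=\lambda_{2K}(p_i)/N_{2K}$ for $k\le K$. By \eqref{eq:lam1},
$w_i/\lambda_k(p_i)\le\lambda_K(p_i)/N_{2K}$. So \eqref{eq:varZ} gives
\[
\sum_{k\le K}\var(\hat c_k)\le\frac1{N_{2K}}\sum_iw_i\lambda_K(p_i)
\big(\var(\bnu)+v_{p_i}(Q_0)\big).
\]
Let $\bnu\in\cA_s(\sigma,L)$. If $s\le1$, we use \eqref{eq:vps} and the bound
$\lambda_K(p)p^{-s}\le2(K+1)^{-2s}$, which follows from \eqref{eq:lam2} and $x^se^{-x}\le1$. If
$s>1$, we use $v_p(Q_0)\le L\le\sigma^2$. This gives
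\begin{equation}\label{eq:common}
\sum_{k\le K}\var(\hat c_k)\le\frac{2\sigma^2+2L(K+1)^{-2s}}{N_{2K}} .
\end{equation}

\noindent\textbf{Part (i).} If $\rho_s\ge\sigma^2/2$, then \eqref{eq:pool} is at most
$C(\rho_s+L/S^s)$. Suppose now that $\rho_s<\sigma^2/2$, and let $k^*$ be the smallest $k$ with
$\sigma^2/(1+N_k)>\rho_s$. It exists because $N_k=0$ for large $k$. By the definition of
$\rho_s$, one has $k^*\ge1$ and $L(k^*)^{-2s}\le\rho_s$.

Take $K=\lfloor(k^*-1)/2\rfloor$. Then $L(K+1)^{-2s}\le4^s\rho_s$. Since $2K<k^*$, we also have
$\sigma^2/(1+N_{2K})\le\rho_s<\sigma^2/2$. Hence $N_{2K}>1$ and $\sigma^2/N_{2K}\le2\rho_s$. By
\eqref{eq:bv} and \eqref{eq:common}, the risk of $\hat\bnu_K$ is at most $C\rho_s$.

\medskip\noindent\textbf{Part (ii).} Let $k_0=\lfloor\sqrt L/\sigma\rfloor$, and let $K$ be the
largest $k$ with $N_{4k}\ge1$. The index $4(K+1)$ in the definition of $\rho'$ gives
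\[
\rho'\ge\tfrac1{32}\min\{\sigma^2,L(K+1)^{-2}\}.
\]
If $K<k_0$, then $\rho'\ge\sigma^2/32$, and \eqref{eq:pool} is at most $C(\rho'+L/S)$. Suppose
that $K\ge k_0$. Then the squared bias in \eqref{eq:bv} is at most $L(K+1)^{-2}\le32\rho'$.

For $k\le k_0$, we use the common weights of level $k_0$. Since $N_{2k_0}\ge1$ and
$L(k_0+1)^{-2}\le\sigma^2$, inequality \eqref{eq:common} gives
\[
\sum_{k\le k_0}\var(\hat c_k)\le\frac{8\sigma^2}{1+N_{2k_0}}\le32\rho' ,
\]
where the last step uses $\min\{\sigma^2,L/(2k_0)^2\}\ge\sigma^2/4$.

For $k_0<k\le K$, we keep only the first $q_i$ observations of unit $i$, where $q_i$ is the power
of $2$ in $(p_i/2,p_i]$. We apply \eqref{eq:est} to these subsamples, with
\[
w_{i,k}=\lambda_k(q_i)^2/M_k,\qquad M_k=\sum_i\lambda_k(q_i)^2 .
\]
By \eqref{eq:lam1}, $M_k\ge N_{4k}\ge1$. As $L/(4k)^2<\sigma^2$, this gives
$1/M_k\le2/(1+N_{4k})\le32k^2\rho'/L$. By \eqref{eq:varZ},
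\[
\var(\hat c_k)=\frac1{M_k}\sum_iw_{i,k}\lambda_k(q_i)\var(Z_{i,k})
\le\frac{32k^2\rho'}L\,\E\Big[c_k(\bQ)^2+\sum_{a\ge0}\lambda_k(2^a)V_{k,2^a}(\bQ)\Big].
\]
We sum over $k$ and apply Lemma \ref{lem:square}. The total is at most
$C\rho'\,\E|\bQ|_1^2/L\le C\rho'$. \qed

\subsection{Auxiliary results for the lower bounds}

We use the following form of Le Cam's method \cite[Chapter 2]{Tsy}. Suppose that two members of
$\mathcal D$ have barycenters at distance at least $\Delta$, and that the corresponding laws of
the data are at total variation distance at most $1/2$. Then every estimator makes an error of at
least $\Delta/2$ with probability at least $1/4$ under one of them. In particular,
$\cR(\mathcal D)\ge\Delta^2/16$.

For a signed measure $\psi$ on $[0,1]$, let $m_p\psi$ be the vector with entries
$\int\binom pjt^j(1-t)^{p-j}d\psi(t)$, $0\le j\le p$. If $\bnu=(1-t)\mu+t\mu'$, with $\mu,\mu'$
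fixed and $t$ drawn from a law $\pi$, then a sample of size $p$ from $\bnu$ is the image of a
variable with law $m_p\pi$ under a Markov kernel that does not depend on $\pi$. Divergences
between such samples are thus bounded by those between the binomial mixtures. The second identity
in \eqref{eq:svd} and Parseval's identity in $\R^{p+1}$ give
\begin{equation}\label{eq:mix}
(p+1)\sum_{j=0}^p(m_p\psi)_j^2=\sum_{l=0}^p\lambda_l(p+1)\Big(\int\varphi_l\,d\psi\Big)^2 .
\end{equation}

\begin{lem}\label{lem:edge}
For each $k\ge1$ there are two probability densities $g_\pm$ on $[0,1]$ whose survival functions
$G_\pm(v)=\int_v^1g_\pm$ belong to $\cP_{48k}$ and satisfy
\[
\|G_\pm\|^2\le\int_0^1tg_\pm(t)\,dt\le\frac C{k^2},\qquad\|G_+-G_-\|\ge\frac ck,\qquad
\TV(m_pg_+,m_pg_-)\le C_1\lambda_k(p)
\]
for all $p\ge1$. The constants $c$, $C$ and $C_1\ge1$ are universal.
\end{lem}

\begin{proof}
Put $K=6k$. For a finitely supported sequence $a_l\ge0$, let
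$H_a(t)=\sum_la_l(2l+1)P_l(1-2t)$. Orthogonality, the bound $|P_l|\le1=P_l(1)$, and the recurrence
$(2l+1)xP_l=(l+1)P_{l+1}+lP_{l-1}$ give
\begin{gather*}
\|H_a\|^2=\sum_l(2l+1)a_l^2,\qquad \|H_a\|_\infty=H_a(0)=\sum_l(2l+1)a_l,\\
2\int_0^1tH_a(t)^2dt=\sum_l(l+1)(a_{l+1}-a_l)^2 .
\end{gather*}
For both $a_l=(K-l)_+$ and $a_l=(K-|l-3K|)_+$, these three quantities are of order $K^4$, $K^3$
and $K^2$. Let $A$ and $B$ be the two corresponding polynomials, normalized in $L^2$. Then
\[
\|A\|_\infty=A(0)\asymp K,\qquad B(0)\asymp K,\qquad\int_0^1t(A^2+B^2)\,dt\lesssim K^{-2}.
\]
Moreover $\deg A<K$, $\deg B<4K$, and $B$ is orthogonal to $\cP_{2K}$.

Define $g_\pm=(A\pm B)^2/2$. These are probability densities, and $G_\pm\in\cP_{8K}$. The first
claim holds because $\|G_\pm\|^2\le\int G_\pm=\int tg_\pm$.

The difference $\psi=g_+-g_-=2AB$ is orthogonal to $\cP_K$, with $\|\psi\|\lesssim K$ and
$\psi(0)\asymp K^2$. Since $\varphi_l'(0)^2=(2l+1)l^2(l+1)^2$, every $G\in\cP_{8K}$ satisfies
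$|G'(0)|\lesssim K^3\|G\|$. Taking $G=G_+-G_-$, for which $G'=-\psi$, proves the second claim.

Let $d=m_p\psi$ and $\lambda=\lambda_K(p+1)$. By \eqref{eq:mix} and the first claim,
\[
\sum_jd_j^2\le\frac{C\lambda K^2}p,\qquad
\sum_jj|d_j|\le p\int_0^1t|\psi(t)|\,dt\le\frac{Cp}{K^2}.
\]
If $\lambda=0$, then $d=0$. Otherwise, as $\sum_jd_j=0$, we have for every $x>0$
\[
\frac12\sum_{j\ge0}|d_j|\le\sum_{1\le j\le x}|d_j|+\sum_{j>x}|d_j|
\le\Big(\frac{Cx\lambda K^2}p\Big)^{1/2}+\frac{Cp}{xK^2}.
\]
The choice $x=pK^{-2}\lambda^{-1/3}$ gives the bound $C\lambda^{1/3}$. Finally,
$\lambda\le\lambda_{3k}(p)\le\lambda_k(p)^3$ by \eqref{eq:lam1}.
\end{proof}

\begin{lem}\label{lem:sine}
For $K\ge1$, the distance in $L^1(0,1)$ from $t\mapsto\sin(4\pi Kt)$ to $\cP_K$ is at least
$1/(2\pi)$.
\end{lem}

\begin{proof}
An element of $\cP_K$ changes sign inside at most $K$ of the $2K$ periods of the sine. In each
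other period there is a half-period on which its product with the sine is nonpositive. This
half-period contributes at least $1/(2\pi K)$ to the distance.
\end{proof}

\subsection{Proof of the lower bounds in Theorem \ref{theo:main}}

Throughout, $\eta>0$ is a parameter that makes the measures absolutely continuous. It is taken
sufficiently small once all the other parameters are fixed. We write $\U[a,b]$ for the uniform
law on $[a,b]$.

\medskip\noindent\textbf{The term $L/S^s$.} For $s>1$ it is at most $\sigma^2/n\lesssim\rho_s$,
so we assume $s\le1$. Let $\delta=1/(2S)$ and $f(\alpha)=M(\alpha-1+\delta)_+/\delta$. Consider
the two nonrandom measures with quantile functions $\eta\alpha$ and $\eta\alpha+f(\alpha)$. When
generated from the same $U_{i,j}$, the two data sets differ with probability at most
$S\delta=1/2$. One has $\|f\|^2=M^2\delta/3$ and $|f|_1^2\le M^2/2$, so that
$|f|_s^2\le M^2\delta^{1-s}$ by H\"older's inequality. For $M^2=L\delta^{s-1}/4$, both measures
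belong to $\cA_s(\sigma,L)$, and also to $\cB(\sigma,L)$ if $s=1$. Their squared distance is
$L\delta^s/12$.

\medskip\noindent\textbf{The index $k=0$.} Let $\varepsilon=1/(2n)$ and
$M^2=\sigma^2/\varepsilon$. Under the first hypothesis $\bnu=\U[0,\eta]$. Under the second, this
measure is translated by $M$ with probability $\varepsilon$. Both random measures belong to both
classes, and the total variation distance between the laws of the data is at most $1/2$. The
squared distance between the barycenters is $\varepsilon^2M^2=\sigma^2/(2n)$.

\medskip\noindent\textbf{The indices $k\ge1$: construction.} Take $g_\pm$ from Lemma
\ref{lem:edge}, and put
\[
\varepsilon=\frac1{2C_1(1+N_k)},\qquad m=2\lceil s\rceil+1,
\]
with $s=1$ in part (ii). Let $M>0$ and $w\in[0,1/2]$ be parameters, and set
$\Delta=\varepsilon M/k$. Let $\mu_0$ and $\mu_1$ be the measures on $[-\eta,0]$ and
$[M,M+\eta]$ with quantile functions $\eta(\alpha^m-1)$ and $M+\eta(1-(1-\alpha)^m)$.

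Under the hypothesis $\pm$, we take $\bnu=\mu_0$ with probability $1-\varepsilon$. With
probability $\varepsilon$, we draw $t$ from $g_\pm$ and take
\[
\bnu=(1-w)\big((1-t)\mu_0+t\mu_1\big)+w\,\U[0,M].
\]
These measures are absolutely continuous. So is the barycenter, because its quantile function is
the sum of $(1-\varepsilon)\eta(\alpha^m-1)$ and a nondecreasing function. The total variation
distance between the two laws of the data is at most
$\sum_i\varepsilon C_1\lambda_k(p_i)\le1/2$.

Let $G_\pm^w$ be the survival function of $t'=(1-w)t+wU$, where $U$ is uniform and independent of
$t$. The quantile function $\bQ$ is within $\eta$ of its limit as $\eta\to0$. Hence the barycenter
has quantile function
\[
Q_\pm(\alpha)=\varepsilon M\,G_\pm^w(1-\alpha)+O(\eta).
\]
Since $|t'-t|\le w$, we have $\|G_\pm^w-G_\pm\|^2\le\|G_\pm^w-G_\pm\|_{L^1}\le w$. So there is a
universal $c_1\in(0,1/2]$ such that, for $w\le c_1/k^2$ and $\eta$ small,
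\begin{equation}\label{eq:sep}
\|Q_+-Q_-\|\ge c\Delta,\qquad
\var(\bnu)\le\E\|\bQ\|^2\le\frac{C\varepsilon M^2}{k^2}=\frac{C\Delta^2}\varepsilon .
\end{equation}

\noindent\textbf{Part (i).} Take $w=0$. A direct computation gives
$Q_\pm(\alpha)=\varepsilon MG_\pm(1-\alpha)+\eta R_\pm(\alpha)$, where $R_\pm$ does not depend on
$\eta$ and is the sum of a polynomial and of
\[
\varepsilon\alpha^m\int_\alpha^1g_\pm(1-x)x^{-m}dx
-\varepsilon(1-\alpha)^m\int_{1-\alpha}^1g_\pm(x)x^{-m}dx .
\]
As $g_\pm$ is a polynomial, the only non-polynomial terms are multiples of $\alpha^m\log\alpha$
and $(1-\alpha)^m\log(1-\alpha)$. Thus $R_\pm\in C^{2\lceil s\rceil}[0,1]$. Applying the operator
$f\mapsto(\alpha(1-\alpha)f')'$ to it $\lceil s\rceil$ times shows that $|R_\pm|_s<\infty$.

Since $G_\pm\in\cP_{48k}$, Lemma \ref{lem:edge} gives $|G_\pm|_s^2\le Ck^{2s-2}$. Therefore
$|Q_\pm|_s^2\le C\Delta^2k^{2s}$ for $\eta$ small. Choose $M$ so that
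$\Delta^2=c\min\{\varepsilon\sigma^2,Lk^{-2s}\}$, with $c$ small. Then both hypotheses belong to
$\cA_s(\sigma,L)$, and \eqref{eq:sep} gives
\[
\cR(\cA_s(\sigma,L))\gtrsim\min\{\sigma^2/(1+N_k),Lk^{-2s}\}.
\]

\noindent\textbf{Part (ii).} Take $w=c_1/k^2$. The function $\bQ$ is now absolutely continuous.
Its pieces coming from $\mu_0$ and $\mu_1$ contribute $O(\eta^2)$ to $J_2(\bnu)$, uniformly in
$t$. The piece coming from $\U[0,M]$ has slope $M/w$ on an interval of length $w$, on which
$1-\alpha\le t+w$. It contributes at most $M^2(t+w)/w$. Hence, for $\eta$ small,
\[
\E[J_2(\bnu)]\le C\varepsilon M^2=Ck^2\Delta^2/\varepsilon .
\]
Choose $M$ so that $\Delta^2=c\,\varepsilon\min\{\sigma^2,L/k^2\}$. Then both hypotheses belong to
$\cB(\sigma,L)$, and \eqref{eq:sep} gives
$\cR(\cB(\sigma,L))\gtrsim\min\{\sigma^2,L/k^2\}/(1+N_k)$. \qed

\subsection{Proof of Theorem \ref{theo:bounded}}

For $\sigma=L=1$, the term $1/S$ and the term $k=0$ in Theorem \ref{theo:main}(ii) are at most
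twice the term $k=1$. Since $\cC_*\subset\cB(1,1)$, only the lower bound on $\cR(\cC_*)$ remains
to be proved.

Fix $k\ge1$, and put $K=2k$ and $\omega=24\pi K$. Let $\mu$ be the measure on $[1/4,3/4]$ whose
quantile function at level $2x$ is $\frac14+x+\frac{\sin(\omega x)}{2\omega}$, for
$0\le x\le1/2$. For $t\in[0,1]$, define
\[
\nu^t=\frac{1+t}6\,\U[0,\tfrac14]+\frac12\,\mu+\frac{2-t}6\,\U[\tfrac34,1].
\]
This measure is affine in $t$, and its density lies in $[2/3,2]$. By Lemma \ref{lem:sine} and
duality, there is a function $\psi$ orthogonal to $\cP_K$ with $|\psi|\le1$ and
$\int_0^1\psi(t)\sin(4\pi Kt)dt\ge1/(2\pi)$. Under the hypothesis $\pm$, let $\bnu=\nu^t$, where
$t$ has density $1\pm a\psi$ and $a^2=1/(16(1+N_k))$.

The entries of $m_p(1-a\psi)$ are at least $1/(2(p+1))$. By \eqref{eq:mix} and \eqref{eq:lam1},
the $\chi^2$ divergence between the two binomial mixtures is at most
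$8a^2\lambda_{2k}(p+1)\le8a^2\lambda_k(p)$. The Kullback divergence between the two laws of the
data is therefore at most $8a^2N_k\le1/2$. By Pinsker's inequality, their total variation
distance is at most $1/2$.

For $\alpha\in[1/3,2/3]$ and every $t$, the quantile of $\nu^t$ at level $\alpha$ is
$\frac14+x+\frac{\sin(\omega x)}{2\omega}$, with $x=\alpha-(1+t)/6$. As $\psi$ is orthogonal to
affine functions, on this interval we have
\[
Q_+(\alpha)-Q_-(\alpha)=\frac a\omega\operatorname{Im}\big(e^{i\omega(\alpha-1/6)}z\big),
\qquad z=\int_0^1\psi(t)e^{-4\pi iKt}dt,\quad|z|\ge\frac1{2\pi}.
\]
The interval consists of a whole number of periods. Thus
$\|Q_+-Q_-\|^2\ge a^2|z|^2/(6\omega^2)\gtrsim1/(k^2(1+N_k))$. \qed

\subsection{Proof of Theorem \ref{theo:equal}}

By dilation and inclusion of the classes, it suffices to treat $\sigma=L=1$. Here
$N_k=n\lambda_k(p)$ and $S=np$. Note that $p\le\kappa(x)^2\le np$ for $1\le x\le n$, and that the
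terms $k=0$ in Theorem \ref{theo:main} are of order $1/n$.

\medskip\noindent\textbf{Proof of \eqref{eq:eqA}.} Let $x=\max\{1,n/p^s\}$ and
$\kappa=\kappa(x)$. For $k=\lceil\kappa\rceil$, \eqref{eq:lam3} gives
$N_k\le n/x\le p^s\le\kappa^{2s}$. Hence $\rho_s\gtrsim\kappa^{-2s}$. Conversely, the terms of
$\rho_s$ with $k>\kappa/4$ are at most $C\kappa^{-2s}$. Those with $k\le\kappa/4$ are at most
$\sqrt{ex}/n$. This equals $\sqrt e/n$ if $x=1$, and
$\sqrt e\,x^{-1/2}p^{-s}\lesssim\kappa^{-2s}$ otherwise. Since $S^{-s}\le\kappa^{-2s}$, the
minimax risk is of order $1/n+\kappa^{-2s}$, which is \eqref{eq:eqA}.

\medskip\noindent\textbf{Proof of \eqref{eq:eqB}.} From now on $\kappa=\kappa(n)$. Theorem
\ref{theo:risk} gives the upper bound $C(1/n+\kappa^{-2})$. The matching lower bound follows from
Theorem \ref{theo:bounded}, with $k=1$ and with $k=\lceil\kappa\rceil$, for which $N_k\le1$.

\medskip\noindent\textbf{Proof of \eqref{eq:eqC}.} The upper bound $C(1/n+1/\kappa)$ is in Theorem
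\ref{theo:risk}, and $\cR(\cC)\ge\cR(\cC_*)\gtrsim1/n$. If $p\ge n^2$, then $1/\kappa\le1/n$ and
there is nothing more to prove. Assume $p<n^2$, and put $K=\lceil4\kappa\rceil$ and
$\delta=1/(16K)$.

Let $f$ be equal to $-1$ on $[0,\frac12-\delta]$, to $1$ on $[\frac12+\delta,1]$, and affine in
between. Its uniform distance to $\cP_K$ is at least $1/2$. Indeed, suppose that $g\in\cP_K$ is
within $1/2$ of $f$. Then $g$ increases by at least $1$ across $[\frac12-\delta,\frac12+\delta]$.
But Bernstein's inequality $|g'(t)|\le K\|g\|_\infty/\sqrt{t(1-t)}$ gives $|g'|\le4K$ on this
interval, whose length is $1/(8K)$. This is a contradiction.

By duality, there is a signed measure $\psi=\psi_+-\psi_-$ of total variation norm $1$ that
annihilates $\cP_K$ and satisfies $\int f\,d\psi\ge1/2$. Then $\pi_\pm=2\psi_\pm$ are probability
measures. With $\Psi(v)=\psi((v,1])$, we have $1/2\le\int f'\Psi\le\sqrt{32K}\,\|\Psi\|$.

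Under the hypothesis $\pm$, let $\bnu=(1-t)\U[0,\eta]+t\,\U[1-\eta,1]$, with $t$ drawn from
$\pi_\pm$. The quantile functions increase with slope at least $\eta$, so the barycenters are
absolutely continuous. As $\eta\to0$, their squared distance tends to $4\|\Psi\|^2\ge1/(32K)$. By
\eqref{eq:mix} and the bound $|\varphi_l|\le\sqrt{2l+1}$,
\[
\TV(m_p\pi_+,m_p\pi_-)=\sum_j|(m_p\psi)_j|\le(p+1)\lambda_K(p+1)^{1/2}.
\]
If $\kappa=p$, then $\lambda_K(p+1)=0$. Otherwise $K^2\ge8(p+1)\log(en)$, and
$\lambda_K(p+1)\le(en)^{-8}$. The total variation distance between the laws of the data is thus at
most $n^3(en)^{-4}\le1/2$. Hence $\cR(\cC)\gtrsim1/\kappa$. \qed

\subsection{Proof of Proposition \ref{prop:plugin}}

Let $K=\lceil\sqrt p\,\rceil$ and $f(\alpha)=\sin(4\pi K\alpha)/(8\pi K)$. The nonrandom measures
with quantile functions $Q_\pm(\alpha)=\alpha\pm f(\alpha)$ belong to $\cC_*$. For
$g\in L^2(0,1)$, let $\bar Tg$ be the step function equal to $\E[g(U_j^*)]$ on $((j-1)/p,j/p]$.
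The quantile function of $\hat\bnu_{n,p}$ has expectation $\bar TQ_\pm$.

By Lemma \ref{lem:sine}, $\|f-\Pi_Kf\|^2\ge\|f\|^2/(2\pi^2)$, and $\lambda_K(p)\le1/e$ by
\eqref{eq:lam2}. Lemma \ref{lem:svd} then gives
\[
\|\bar Tf\|^2=\sum_k\lambda_k(p)c_k(f)^2\le\|f\|^2-(1-1/e)\|f-\Pi_Kf\|^2\le(1-c)\|f\|^2 .
\]
The two biases $\bar TQ_\pm-Q_\pm$ differ by $2(\bar Tf-f)$. So one of them has norm at least
$\|f\|-\|\bar Tf\|\gtrsim p^{-1/2}$. \qed

\end{document}
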